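\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prp}[thr]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\PSL}{\mathrm{PSL}_2(\RR)}

\begin{document}
\title{\sc The exponent of growth in products of rank one spaces: a complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Link proved that for certain discrete isometry groups $\Gamma$ of a product of rank one Hadamard spaces the exponent of growth $\Psi_\Gamma$ is upper semi-continuous, concave and positive in the relative interior of the limit cone. We show that these properties characterize exponents of growth: every such function comes from an action of the free group of rank two. We also strengthen Link's theorem itself. It holds for products of arbitrary geodesic spaces with independent contracting elements, and in the relative interior of the limit cone $\Psi_\Gamma$ is the exact growth rate of the number of orbit points whose distance vector lies in a ball of fixed radius.

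Finally, every such function whose cone has non-empty interior and which is at most $\frac12\min_i v_i$ comes from a Zariski dense discrete subgroup of $\PSL^r$. The constant $\frac12$ is optimal for $r\ge2$.
\end{abstract}

\section{Introduction}

In \cite[Theorem E]{L}, G.~Link carried Quint's theorem on the growth indicator \cite{Q} over to products of rank one Hadamard spaces. Her result raises two questions. Is her list of properties of the exponent of growth complete? And how precisely does this function count orbit points? We answer both.

Let a group $\Gamma$ act by isometries on geodesic metric spaces $X_1,\dots,X_r$, and fix a point $o=(o_1,\dots,o_r)$ in their product $X$. We set
\[
H(\gamma)=\big(d_i(o_i,\gamma o_i)\big)_{i=1}^r,\qquad
N(p,R)=\#\{\gamma\in\Gamma:\|H(\gamma)-p\|\le R\},
\]
and call the action \emph{proper} if all $N(p,R)$ are finite. The \emph{limit cone} $\ell_\Gamma$ is the set of limits of sequences $H(\gamma_n)/t_n$ with $t_n\to\infty$. The \emph{exponent of growth} is given by $\Psi_\Gamma(0)=0$ and
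\[
\Psi_\Gamma(v)=\lim_{\eps\to0}\ \limsup_{t\to\infty}\frac1t\log N(tv,\eps t)\qquad(v\ne0).
\]
A thin cone around $v$ is covered, up to a bounded set, by the balls $B(nv,\eps n)$, $n\ge1$, and it contains these balls for smaller $\eps$. So $\Psi_\Gamma$ is the function studied in \cite{L} and \cite{Q}. We consider two hypotheses.
\begin{itemize}
\item[(H)] The action on $X$ is proper, the $X_i$ are locally compact Hadamard spaces, and $\Gamma$ contains two elements which act as independent rank one isometries on every factor.
\item[(G)] The action on $X$ is proper, and for each $i$ some two elements of $\Gamma$ act as independent contracting isometries on $X_i$.
\end{itemize}
Hypothesis (H) is Link's; under it, $\ell_\Gamma$ agrees with her limit cone by \cite[Theorem D]{L}. Hypothesis (G) is weaker, and involves neither curvature nor local compactness.

Call $\Psi:\RR^r\to[-\infty,\infty]$ \emph{admissible} if
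\begin{itemize}
\item $\Psi(0)=0$, and $\Psi$ is positively homogeneous and upper semi-continuous on $\RR^r\setminus\{0\}$;
\item $\CC=\{\Psi>-\infty\}$ is a closed convex cone in $\RR^r_{\ge0}$ which meets $\RR^r_{>0}$;
\item $\Psi$ is concave and non-negative on $\CC$, and positive on the relative interior $\ri\CC$.
\end{itemize}
These are the conclusions of Link's Theorem E, except that we also allow $\Psi=+\infty$ on $\CC\setminus\{0\}$. Our main result is the following.

\medskip\noindent{\bf Theorem A}\quad{\sl For a function $\Psi$ on $\RR^r$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\Psi$ is admissible;
\item[(2)] $\Psi=\Psi_\Gamma$ for an action satisfying (G);
\item[(3)] $\Psi=\Psi_\Gamma$ for an action of the free group of rank two which satisfies (H) and is proper on each factor.
\end{enumerate}}

Independence cannot be dropped from (G): if $(m,n)\in\ZZ^2$ translates three lines by $m$, $n$ and $m+n$, the limit cone is not convex.

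The closest earlier realization results known to us prescribe the limit cone (Benoist \cite{B1}), the critical exponent (see Coulon, Louvaris, Wise and Yehuda \cite{CLWY}), or the value of $\Psi_\Gamma$ on one boundary ray (Canary and Kim \cite{CK}). For relatively Anosov groups, strict concavity and regularity theorems were recently proved by Kim, Oh and Zimmer \cite{KOZ} and by Reyes and Wang \cite{RW}. By Theorem A no such statement follows from (H), even for finitely generated groups.

In fact $\Psi_\Gamma$ need not be continuous on $\ell_\Gamma$, contrary to a remark made in passing in \cite[Section 7]{L}. On the cone $\{y^2\le xz,\ x,z\ge0\}$ consider the function $z-y^2/x$, with $0/0=0$. It is discontinuous, and it becomes admissible when the cone is moved into the open octant by a linear isomorphism.

Our second result replaces the cones in the definition of $\Psi_\Gamma$ by balls of fixed radius, and the upper limit by a limit. Recall that $a\in\Gamma$ is \emph{regular axial} if it is rank one in each factor. Its translation lengths form the \emph{translation vector} $L(a)$.

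\medskip\noindent{\bf Theorem B}\quad{\sl Assume (G), and let $V$ be the linear span of $\ell_\Gamma$.
\begin{enumerate}
\item[(a)] There is $R_0$ such that for $R\ge R_0$
\[
\lim_{n\to\infty}\frac1{t_n}\log N(p_n,R)=\Psi_\Gamma(v)
\]
whenever $p_n\in V$, $t_n\to\infty$ and $p_n/t_n\to v\in\ri\ell_\Gamma$.
\item[(b)] If (H) holds and the translation vectors of regular axial elements generate a dense subgroup of $\RR^r$, then (a) holds for every $R>0$.
\item[(c)] Suppose $\Psi_\Gamma<\infty$. For every $R$ and every closed cone $\mathcal K\subset\ri\ell_\Gamma\cup\{0\}$ we have $N(p,R)=O(e^{\Psi_\Gamma(p)})$ for $p\in\mathcal K$.
\end{enumerate}}

Chow and Oh \cite{CO} obtained precise asymptotics in bounded windows for Zariski dense Anosov groups, and deduced that tubes and cones give the same exponent. By Benoist's density theorem \cite{B2}, part (b) gives this equality on the interior of $\ell_\Gamma$ for \emph{every} Zariski dense discrete subgroup of a product of rank one simple Lie groups. The examples of Section~\ref{presc} show that (a) can fail on the whole relative boundary, and that (c) has no matching lower bound.

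The spaces in Theorem A depend on $\Psi$. For hyperbolic planes we find a sharp threshold.

\medskip\noindent{\bf Theorem C}\quad{\sl
\begin{enumerate}
\item[(a)] Let $\Psi$ be admissible. If its cone $\CC$ has non-empty interior and $\Psi(v)\le\frac12\min_i v_i$ on $\CC$, then $\Psi=\Psi_\Gamma$ for a Zariski dense discrete subgroup $\Gamma<\PSL^r$.
\item[(b)] Let $c>\frac12$, and let $v\in\RR^r_{>0}$ have two different coordinates. There is an open cone $\mathcal U\ni v$ such that every discrete $\Gamma<\PSL^r$ with $\ell_\Gamma\subset\mathcal U\cup\{0\}$ satisfies $\Psi_\Gamma(w)\le c\min_i w_i$ on $\ell_\Gamma$.
\end{enumerate}}

Non-empty interior is necessary in (a) by \cite{B1}, and (b) shows that $\frac12$ cannot be increased when $r\ge2$. By (a), the growth indicator of a Zariski dense discrete group can have corners inside the limit cone, and can be discontinuous on it. The groups in (a) are infinitely generated. We do not determine which functions above the threshold occur in $\PSL^r$.

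Section~\ref{prel} collects facts on contracting isometries, and Section~\ref{gen} constructs a generic product. In Section~\ref{expo} we prove that $\Psi_\Gamma$ is admissible, together with Theorem B(c). Section~\ref{count} completes the proof of Theorem B, and Section~\ref{presc} that of Theorem A. Theorem C is proved in Section~\ref{planes}.

\section{Preliminaries}\label{prel}

For any proper action it is immediate from the definition that $\Psi_\Gamma$ is homogeneous, upper semi-continuous away from $0$, non-negative on the closed cone $\ell_\Gamma$, and $-\infty$ outside it. Moreover
\begin{equation}\label{easy}
\limsup_{n\to\infty}\frac1{t_n}\log N(p_n,R_n)\le\Psi_\Gamma(v)
\quad\text{if } t_n\to\infty,\ \frac{p_n}{t_n}\to v\ne0,\ \frac{R_n}{t_n}\to0.
\end{equation}
For homogeneous functions, concavity is the same as superadditivity.

Let $(Y,d)$ be a geodesic space with base point $o$. An isometry $g$ is \emph{contracting} if $n\mapsto g^no$ is a quasi-isometric embedding and there is $C>0$ with the following property. If $x',y'$ are points of $\langle g\rangle o$ nearest to $x,y\in Y$ and $d(x',y')>C$, then every geodesic from $x$ to $y$ passes within $C$ of $x'$ and of $y'$. This is one of the equivalent forms of strong contraction \cite[Section 2]{ACT}. Rank one isometries of locally compact Hadamard spaces are contracting \cite[Theorem 5.4]{BF}. Two isometries $g,h$ are \emph{independent} if $(m,n)\mapsto d(g^mo,h^no)$ is proper.

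If $g$ is contracting and $x'\in\langle g\rangle o$ is nearest to $x$, then
\begin{equation}\label{proj}
d(x,u)\ge d(x,x')+d(x',u)-2C\qquad\text{for all }u\in\langle g\rangle o.
\end{equation}
This follows from the definition if $d(x',u)>C$, and from $d(x,u)\ge d(x,x')$ otherwise.

The next lemma is a version of the familiar construction of Schottky sets; compare \cite{Ch}. The first step of its proof is known as Behrstock's inequality.

\begin{lem}\label{schottky}
Let $g,h$ be independent contracting isometries. Then $\langle g,h\rangle$ contains a free group of rank two. For every $M$ there are $s_1,\dots,s_M\in\langle g,h\rangle$ and $c>0$ with the following property. Given $x,y\in Y$, for all but at most two indices $j$, every geodesic from $x$ to $s_jy$ passes within $c$ of $o$.
\end{lem}

\begin{proof}
Put $A=\langle g\rangle o$, $B=\langle h\rangle o$, and let $C$ serve for both. By independence there is $D\ge C$ such that all $a\in A$, $b\in B$ with $d(a,b)\le4C$ lie within $D$ of $o$. Let $U_g$ be the set of points having a nearest point in $A$ at distance more than $D$ from $o$. Define $U_h$ in the same way.

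These sets are disjoint. Indeed, suppose $x$ lies in both, with corresponding nearest points $a,b$. A geodesic from $o$ to $x$ contains points $a',b'$ within $C$ of $a,b$; by symmetry assume that $a'$ comes first. Applying (\ref{proj}) twice gives
\[
2d(a',B)+d(o,b)-4C\le d(o,a')+d(a',b)\le d(o,b)+2C.
\]
Hence $d(a,B)\le4C$, which contradicts the choice of $D$.

Choose $m$ with $d(o,g^no),d(o,h^no)>3D$ for $|n|\ge m$. For such $n$,
\[
g^n(Y\setminus U_g)\subset U_g,\qquad h^n(Y\setminus U_h)\subset U_h.
\]
By ping-pong, $g^m$ and $h^m$ generate a free group. Also, for every $x$ there is at most one $j$ with $h^{-jm}x\in U_g$, because then $h^{-j'm}x\in U_h$ for all $j'\ne j$.

Put $s_j=h^{jm}g^mh^{-jm}$. For all but two $j$, neither $h^{-jm}x$ nor $h^{-jm}y$ lies in $U_g$. Then the points of $A$ nearest to $h^{-jm}x$ and to $g^mh^{-jm}y$ lie within $D$ of $o$ and of $g^mo$ respectively. So they are more than $C$ apart, and every geodesic from $x$ to $s_jy$ passes within $C+D$ of $h^{jm}o$.
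\end{proof}

\section{A generic product}\label{gen}

In Sections~\ref{gen}--\ref{count} we assume (G). The following inequality was obtained by Quint \cite{Q} for Zariski dense groups and by Link \cite{L} under (H). Related extension lemmas for contracting elements are due to Yang \cite{Y} and, for several actions, to Cui and Wan \cite{CW}.

\begin{prp}\label{product}
There is $\kappa>0$, and for every $R\ge0$ there is $c_R\in(0,1]$, such that for all $p,q\in\RR^r$ and $R'\ge0$
\[
N(p+q,R+R'+\kappa)\ge c_R\,N(p,R)\,N(q,R').
\]
Moreover, there is a finite set $\Lambda\subset\Gamma$ such that for all $\alpha,\beta\in\Gamma$ some $f\in\Lambda$ satisfies $\|H(\alpha f\beta)-H(\alpha)-H(\beta)\|\le\kappa$.
\end{prp}

\begin{proof}
Apply Lemma~\ref{schottky} in $X_i$ with $M=2r+1$ to get $s_{i,1},\dots,s_{i,M}\in\Gamma$. Let $\Lambda$ consist of the products $f=s_{1,j_1}\cdots s_{r,j_r}$.

Fix $\alpha,\beta$, a factor $i$, and all indices except $j_i$. Write $f=f's_{i,j_i}f''$, and use the lemma with $x=(\alpha f')^{-1}o_i$ and $y=f''\beta o_i$. For all but two values of $j_i$,
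\begin{equation}\label{near}
\text{every geodesic from $o_i$ to $\alpha f\beta o_i$ passes within $c$ of $\alpha o_i$.}
\end{equation}
Here $c$ has been enlarged to account for the finitely many possible $f'$. The proportion of tuples $(j_1,\dots,j_r)$ for which (\ref{near}) fails in some factor is at most $2r/M<1$. So some $f=f(\alpha,\beta)$ satisfies (\ref{near}) for all $i$, which gives the second assertion.

It remains to bound the fibres of $(\alpha,\beta)\mapsto\alpha f(\alpha,\beta)\beta$ on the pairs with $\|H(\alpha)-p\|\le R$. Suppose $(\alpha,\beta)$ and $(\alpha',\beta')$ have the same image. Then $\alpha o_i$ and $\alpha'o_i$ lie within $c$ of one geodesic issuing from $o_i$, and their distances to $o_i$ differ by at most $2R$. Hence $d_i(\alpha o_i,\alpha'o_i)\le2R+4c$. As $\beta$ is determined by $\alpha$, $f$ and the image, each fibre has at most $\#\Lambda\cdot N(0,\sqrt r(2R+4c))$ elements.
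\end{proof}

By induction we obtain
\begin{equation}\label{iter}
N\big(q_1+\dots+q_n,\ n(R+\kappa)\big)\ge\prod_{j=1}^n c_R\,N(q_j,R).
\end{equation}

\section{The exponent of growth and the limit cone}\label{expo}

The arguments of this section are adapted from Quint \cite[Section 3]{Q}.

\begin{lem}\label{upper}
If $N(p,R)\ge1$ and $\|p\|>R+\kappa$, there is $q\in\ell_\Gamma$ with
\[
\|q-p\|\le R+\kappa\quad\text{and}\quad\Psi_\Gamma(q)\ge\log\big(c_RN(p,R)\big).
\]
In particular, $H(\Gamma)$ lies within distance $\kappa$ of $\ell_\Gamma$.
\end{lem}

\begin{proof}
Cover $B(np,n(R+\kappa))$ by $O(n^r)$ unit balls centred in it. By (\ref{iter}), one centre $p_n$ satisfies $\log N(p_n,1)\ge n\log(c_RN(p,R))-O(\log n)$. Let $q$ be an accumulation point of $p_n/n$ and apply (\ref{easy}). For the last claim take $R=0$.
\end{proof}

\begin{lem}\label{super}
Let $v_1,v_2\in\ell_\Gamma\setminus\{0\}$, let $h_j<\Psi_\Gamma(v_j)$ be real numbers, and let $\eps>0$. Then for \emph{all} sufficiently large $t$
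\[
N\big(t(v_1+v_2),\eps t\big)\ge e^{t(h_1+h_2)}.
\]
\end{lem}

\begin{proof}
Choose $h_j<h_j'<\Psi_\Gamma(v_j)$. Covering $B(sv_j,\eps s/5)$ by $O(s^r)$ unit balls, we find $s_j\ge5(1+\kappa)/\eps$ and $q_j$ with
\[
\|q_j-s_jv_j\|\le\eps s_j/5,\qquad c_1N(q_j,1)\ge e^{h_j's_j}.
\]
Apply (\ref{iter}) with $R=1$ to $\lfloor t/s_1\rfloor$ copies of $q_1$ and $\lfloor t/s_2\rfloor$ copies of $q_2$. The resulting ball lies within $\frac45\eps t+O(1)$ of $t(v_1+v_2)$, and the right-hand side is at least $e^{t(h_1'+h_2')-O(1)}$.
\end{proof}

Taking $v_1=v_2=v/2$, we get for $v\in\ell_\Gamma\setminus\{0\}$, real $h<\Psi_\Gamma(v)$ and $\eps>0$
\begin{equation}\label{liminf}
N(tv,\eps t)\ge e^{ht}\qquad\text{for all large }t.
\end{equation}

\begin{thr}\label{adm}
The function $\Psi_\Gamma$ is admissible.
\end{thr}

\begin{proof}
By Lemma~\ref{super}, $\ell_\Gamma$ is convex and $\Psi_\Gamma$ is superadditive on it. The powers of an element which is contracting on $X_i$ give a vector in $\ell_\Gamma$ with positive $i$-th coordinate. The sum of these vectors lies in $\RR^r_{>0}$.

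Since $\Gamma$ contains a free group of rank two, $N(0,t)$ grows at least exponentially. So $N(p,1)$ is unbounded, and Lemma~\ref{upper} yields $q$ with $\Psi_\Gamma(q)>0$. If $v\in\ri\ell_\Gamma$, then $v-\eps q\in\ell_\Gamma$ for small $\eps>0$. Hence $\Psi_\Gamma(v)\ge\eps\Psi_\Gamma(q)>0$.
\end{proof}

\begin{proof}[Proof of Theorem B(c)]
The unit vectors of $\mathcal K$ form a compact subset of $\ri\ell_\Gamma$. So there is $A$ such that $Ap/\|p\|+x\in\ell_\Gamma$ for all $p\in\mathcal K\setminus\{0\}$ and all $x\in V$ with $\|x\|\le R+\kappa$. For $q$ as in Lemma~\ref{upper}, take $x=p-q$. Superadditivity gives
\[
\Psi_\Gamma(q)\le\Psi_\Gamma\big(p+Ap/\|p\|\big)\le\Psi_\Gamma(p)+A\max_{\|\theta\|=1}\Psi_\Gamma(\theta),
\]
and the maximum is finite by upper semi-continuity.
\end{proof}

\section{Orbit points with prescribed distance vector}\label{count}

To pass from (\ref{liminf}) to balls of fixed radius, we correct each element by a short word in a fixed finite set.

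Let $\overline H(\gamma)$ be the orthogonal projection of $H(\gamma)$ to $V$. By Lemma~\ref{upper}, $\|H-\overline H\|\le\kappa$. Fix a unit vector $v_0\in\ri\ell_\Gamma$, and write $x\in V$ as $\phi(x)v_0+x^\perp$ with $x^\perp\perp v_0$. Choose $\eta\in(0,\frac12]$ such that $v_0+y\in\ell_\Gamma$ for all $y$ in
\[
D=\{y\in V: y\perp v_0,\ \|y\|\le4\eta\},
\]
and set $\mathcal K_0=\{x\in V:\|x^\perp\|\le2\eta\,\phi(x)\}$.

\begin{lem}\label{steer}
There are a finite set $S\subset\Gamma$ containing the identity and a number $R_0$ with the following property. If $x=p-\overline H(\gamma)\in\mathcal K_0$, then $\|H(\gamma w)-p\|\le R_0$ for some product $w$ of at most $2\phi(x)$ elements of $S$.
\end{lem}

\begin{proof}
Apply (\ref{liminf}) to $v_0+y$ for $y$ in a finite $\eta/3$-dense subset of $D$. Together with Proposition~\ref{product} this gives $T\ge\max(1,3\kappa/\eta)$ and a finite set $S$ such that for all $\gamma\in\Gamma$ and $y\in D$, some $s\in S$ satisfies
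\[
\|\overline H(\gamma s)-\overline H(\gamma)-T(v_0+y)\|\le\eta T.
\]
Suppose $\phi(x)>2T$. Let $y$ be the point of $D$ nearest to $x^\perp/T$, take the corresponding $s$, and put $x'=p-\overline H(\gamma s)$. Then $T/2\le\phi(x)-\phi(x')\le3T/2$, and
\[
\|x'^\perp\|\le\max\big(\|x^\perp\|-4\eta T,0\big)+\eta T\le2\eta\,\phi(x)-3\eta T\le2\eta\,\phi(x').
\]
So $x'\in\mathcal K_0$, and we may repeat the step. After at most $2\phi(x)/T$ steps the remainder lies in $\mathcal K_0\cap\{\phi\le2T\}$, and thus has norm at most $4T$. Take $R_0=4T+\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem B(a)]
The upper bound is (\ref{easy}). For the lower bound choose $A>0$ with $Av-v_0\in\ell_\Gamma$, a real $h<\Psi_\Gamma(v)$, and $0<\eps<1/A$. Then
\[
v'=v-\eps v_0=(1-A\eps)v+\eps(Av-v_0)
\]
satisfies $\Psi_\Gamma(v')>(1-A\eps)h$. By (\ref{liminf}), for large $n$ there are at least $e^{(1-A\eps)ht_n}$ elements $\gamma$ with $\|H(\gamma)-t_nv'\|\le\eta\eps t_n/2$.

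For large $n$ and each such $\gamma$, the vector $x=p_n-\overline H(\gamma)$ lies within $\eta\eps t_n$ of $\eps t_nv_0$. Hence $x\in\mathcal K_0$ and $\phi(x)\le2\eps t_n$. Lemma~\ref{steer} moves $\gamma$ to an element $\gamma w$ counted by $N(p_n,R_0)$, and there are at most $(\#S)^{4\eps t_n}$ possible $w$. Therefore
\[
\liminf_{n\to\infty}\frac1{t_n}\log N(p_n,R_0)\ge(1-A\eps)h-4\eps\log\#S.
\]
Let $\eps\to0$ and $h\to\Psi_\Gamma(v)$.
\end{proof}

For the rest of the section assume (H). Let $Z=\prod_i\overline X_i$ be the product of the geometric compactifications. The function
\[
\sigma(w,x)=\big(d_i(x_i,wo_i)-d_i(x_i,o_i)\big)_{i=1}^r
\]
extends continuously to $x\in Z$ by Busemann functions \cite[II.8]{BH}. It satisfies
\[
\sigma(ww',x)=\sigma(w,x)+\sigma(w',w^{-1}x),\qquad H(\gamma w)=H(\gamma)+\sigma(w,\gamma^{-1}o).
\]
Let $a$ be regular axial, with attractive and repulsive fixed points $a^\pm=(a_i^\pm)\in Z$. Then $\sigma(a^n,a^-)=nL(a)$. Moreover $a^{-m}x\to a^-$ uniformly on compact subsets of $Z_a=\prod_i(\overline X_i\setminus\{a_i^+\})$, by \cite[Lemma III.3.3]{Ba}.

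For every $x\in Z$ there is $f\in\Gamma$ with $f^{-1}x\in Z_a$. Indeed, by (H) each $a_i^+$ has an infinite orbit. So the unsuitable $f$ lie in at most $r$ cosets of subgroups of infinite index, and these do not cover $\Gamma$ by Neumann's lemma \cite{N}.

\begin{lem}\label{fine}
Let $a_1,\dots,a_k$ be regular axial, $M\ge1$, $\eps>0$ and $x\in Z$. There are $b\in\RR^r$ and a finite set $W\subset\Gamma$ such that each vector $b+\sum_jn_jL(a_j)$ with integers $0\le n_j\le M$ is at distance less than $\eps$ from $\sigma(W,x)$.
\end{lem}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Put $a=a_k$, and let $b',W'$ work for $a_1,\dots,a_{k-1}$ at the point $a^-$. Choose $f$ with $f^{-1}x\in Z_a$, so that $y_m=a^{-m}f^{-1}x\to a^-$. For $w\in W'$ and $0\le n\le M$,
\[
\sigma(fa^{m+n}w,x)-\sigma(fa^m,x)=\sigma(a^n,y_m)+\sigma(w,y_{m+n})\longrightarrow nL(a)+\sigma(w,a^-)
\]
as $m\to\infty$. For large $m$, take $b=b'+\sigma(fa^m,x)$ and let $W$ consist of these elements $fa^{m+n}w$.
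\end{proof}

\begin{proof}[Proof of Theorem B(b)]
Translation vectors lie in $\ell_\Gamma$, so $V=\RR^r$. Fix a regular axial $a$. By compactness there are a finite set $\Lambda'\subset\Gamma$ and a compact set $K\subset Z_a$ with $Z=\Lambda'K$.

Let $x\in K\cap X$, and let $a^no_i$ be a point of $\langle a\rangle o_i$ nearest to $x_i$. Then $n$ is bounded above independently of $x$. Otherwise the geodesics $[o_i,x_i]$ would pass within $C$ of points $a^no_i$ with $n\to+\infty$, which forces $x_i\to a_i^+$. By (\ref{proj}), for $m\ge0$ the $i$-th coordinate of $\sigma(a^m,x)$ is therefore
\[
(|m-n|-|n|)L(a)_i+O(1)=mL(a)_i+O(1).
\]
Thus there is $R_1$ such that every $\gamma\in\Gamma$ admits $f\in\Lambda'$ with
\[
(\gamma f)^{-1}o\in K,\qquad\|H(\gamma fa^m)-H(\gamma)-mL(a)\|\le R_1\quad\text{for all }m\ge0.
\]

Let $R>0$. By the density assumption and Lemma~\ref{fine}, there are $b$ and a finite set $W$ such that every point of $B(b,R_0+R_1)$ is within $R/2$ of $\sigma(W,a^-)$. Fix $m$ so large that every point of this ball is within $R$ of $\sigma(W,y)$, for each $y\in a^{-m}K$. Put $b'=b+mL(a)$.

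If $\|H(\gamma)-(p-b')\|\le R_0$, then $p-H(\gamma fa^m)\in B(b,R_0+R_1)$. So $\|H(\gamma fa^mw)-p\|\le R$ for some $w\in W$. Hence
\[
N(p,R)\ge\frac{N(p-b',R_0)}{\#\Lambda'\cdot\#W}\qquad\text{for all }p,
\]
and the claim follows from (a) and (\ref{easy}).
\end{proof}

\section{Prescribing the exponent of growth}\label{presc}

Both of our constructions use the following criterion. For an admissible $\Psi$ with cone $\CC$ and for $h>0$, put $\Omega_h=\{u\in\ri\CC:\Psi(u)>h\}$. This set lies in $\RR^r_{>0}$.

\begin{lem}\label{criterion}
Consider a proper action with $H(\Gamma)\subset\CC$ and $\sum_\gamma e^{-\Psi(H(\gamma))}<\infty$. If $\Psi_\Gamma\ge h$ on a dense subset of $\Omega_h$, then $\Psi_\Gamma=\Psi$.
\end{lem}

\begin{proof}
Both functions are $-\infty$ outside $\CC$, so let $v\in\CC\setminus\{0\}$. If $s>\Psi(v)$, then $\Psi<s$ on some ball $B(v,\eps)$. Convergence of the series gives $N(tv,\eps t)=O(e^{st})$. Hence $\Psi_\Gamma\le\Psi$.

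By upper semi-continuity $\Psi_\Gamma\ge h$ on all of $\Omega_h$. By homogeneity $\Psi_\Gamma\ge\Psi$ on $\ri\CC$. Finally, for $u\in\ri\CC$ we have $\Psi_\Gamma(v+\eps u)\ge\Psi(v+\eps u)\ge\Psi(v)$. Let $\eps\to0$ and use upper semi-continuity again.
\end{proof}

The idea of producing unusual growth by changing the profile of a cusp is due to Dal'Bo, Otal and Peign\'e \cite{DOP}. Since $\CC$ may have empty interior, we have to prescribe distances in the cusp exactly. We do this with the classical Herglotz--Wiechert inversion formula for travel times.

\begin{prp}\label{cusp}
Let $F:[0,\infty)\to[0,\infty)$ be an unbounded $C^1$ function with $F(0)=0$. Suppose $F'$ is log-convex and decreases strictly to $0$. Then there are a locally compact Hadamard space $Y$, a point $o\in Y$ and an isometry $g$ with $d(o,g^no)=F(|n|)$ for all $n\in\ZZ$.
\end{prp}

\begin{proof}
Put $\rho_0=F'(0)$. Let $\xi$ be the inverse function of $F'$ on $(0,\rho_0]$, extended by $0$ to $(0,\infty)$. Then $\xi(\rho)$ is a convex function of $\log\rho$. Set $\tau(\rho)=\int_\rho^{\rho_0}\xi$. For $x\ge0$ and $0<\rho\le\rho_0$ we have
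\begin{equation}\label{legendre}
F(x)=\int_0^{\rho_0}\min(x,\xi(w))\,dw\le\rho x+\tau(\rho),
\end{equation}
with equality for $\rho=F'(x)$. Since $F$ is unbounded, $\tau(\rho)\to\infty$ as $\rho\to0$. Define
\[
J(z)=\frac1\pi\int_0^\infty\xi(z\cosh s)\,ds=\frac1\pi\int_z^{\rho_0}\frac{\xi(w)\,dw}{\sqrt{w^2-z^2}}.
\]
This is a decreasing homeomorphism $(0,\rho_0]\to[0,\infty)$, and it is convex in $\log z$. So its inverse $u=u(y)$ is decreasing and log-convex. By Fubini's theorem,
\begin{align}
2\int_0^{J(\rho)}\sqrt{u(y)^2-\rho^2}\,dy
&=2\int_\rho^{\rho_0}\frac{zJ(z)\,dz}{\sqrt{z^2-\rho^2}}\notag\\
&=\frac2\pi\int_\rho^{\rho_0}\xi(w)\int_\rho^w\frac{z\,dz}{\sqrt{(z^2-\rho^2)(w^2-z^2)}}\,dw=\tau(\rho).\label{abel}
\end{align}
In particular $\int_0^\infty u=\infty$.

Let $Y=\RR\times[0,\infty)$ carry the length metric given by $u(y)^2(dx^2+dy^2)$. It is complete and locally compact. In the coordinate $t=\int_0^yu$ the metric reads $dt^2+f(t)^2dx^2$. The function $f$ is convex, since its one-sided derivatives are those of $\log u$ with respect to $y$. A warped product of Hadamard spaces with a positive convex warping function is Hadamard \cite{AB}, so each set $\{t\ge\eps\}$ is CAT(0). These sets are convex in $Y$ because $f$ decreases, and their union is dense. Hence $Y$ is a Hadamard space.

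Let $o=(0,0)$ and $g(x,y)=(x+1,y)$. Consider a path from $o$ to $(x,0)$, $x>0$, and write its maximal height as $J(\rho)$. Along the path $u\ge\rho$, and by Cauchy--Schwarz
\[
u\sqrt{\dot x^2+\dot y^2}\ge\rho|\dot x|+\sqrt{u^2-\rho^2}\,|\dot y|.
\]
By (\ref{abel}) and (\ref{legendre}), its length is at least $\rho x+\tau(\rho)\ge F(x)$.

Conversely, take $\rho=F'(x)$. Fatou's lemma, applied to the left difference quotients of (\ref{abel}), gives
\[
2\int_0^{J(\rho)}\frac{\rho\,dy}{\sqrt{u^2-\rho^2}}\le-\tau'(\rho)=x.
\]
So there is a path from $o$ to $(x,0)$ which always moves to the right, rises to height $J(\rho)$ and returns with $|dx/dy|=\rho/\sqrt{u^2-\rho^2}$, and covers any remaining horizontal distance at height $J(\rho)$. Equality holds in Cauchy--Schwarz along it. Its length is thus $\rho x+\tau(\rho)=F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since (H) implies (G), Theorem~\ref{adm} leaves only (1)$\Rightarrow$(3). Let $u_0,u_1,\dots$ run through a dense subset of $\Omega_1$, taking each value infinitely often. Choose integers $1=n_0<n_1<\cdots$ growing so fast that
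\begin{equation}\label{scales}
\sum_{k\ge1}\|u_k\|\frac{n_{k-1}}{n_k}\le1,\qquad(1+\log n_k)\sum_{j\le k+1}\|u_j\|=o(\log n_{k+1}).
\end{equation}
Define $F:[0,\infty)\to\CC$ by
\[
F(x)=3\log\big(1+\log(1+x)\big)\,u_0+\sum_{k\ge0}b_k(x)\,u_k,\qquad b_k(x)=\log\frac{1+x/n_k}{1+x/n_{k+1}}.
\]
The derivatives of the coefficients are
\[
\frac3{(1+x)(1+\log(1+x))}\qquad\text{and}\qquad\frac{n_{k+1}-n_k}{(n_k+x)(n_{k+1}+x)}\le\frac1{n_k}.
\]
They are log-convex and decrease strictly to $0$. The differentiated series converges uniformly, and sums of log-convex functions are log-convex. So Proposition~\ref{cusp} applies to each coordinate $F_i$ and gives a triple $(Y_i,o_i,g_i)$.

Let $\Gamma$ be free on $a,b$. For each coset $\gamma\langle a\rangle$ take a copy of $Y_i$ and label its points $g_i^no_i$ by $\gamma a^n$. Do the same for the cosets of $\langle b\rangle$. Glue points with equal labels. This gives a tree of copies of $Y_i$, which we call $X_i$, and on which $\Gamma$ acts by isometries. It is CAT(0) by the gluing theorem \cite[II.11]{BH}. Take the point labelled by the identity as base point. If $\gamma$ is an alternating product of powers of $a$ and $b$ with non-zero exponents $m_1,\dots,m_l$, then
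\begin{equation}\label{syll}
H(\gamma)=F(|m_1|)+\dots+F(|m_l|).
\end{equation}
Hence the action on $X_i$ is proper and each ball meets only finitely many copies of $Y_i$. So $X_i$ is complete and locally compact. The elements $ab$ and $ab^{-1}$ have axes whose two ends are separated by cut points, so they are rank one. They are independent by (\ref{syll}). Thus (H) holds.

We now check the hypotheses of Lemma~\ref{criterion}. By (\ref{syll}), $H(\Gamma)\subset\CC$. Since $\sum_kb_k(x)=\log(1+x)$ and $\Psi(u_k)>1$, superadditivity gives
\[
Q:=2\sum_{n\ge1}e^{-\Psi(F(n))}\le2\sum_{n\ge2}\frac1{n(1+\log n)^3}<2\int_1^\infty\frac{dy}{y(1+\log y)^3}=1.
\]
Using (\ref{syll}) and superadditivity again, $\sum_\gamma e^{-\Psi(H(\gamma))}\le1+2\sum_{l\ge1}Q^l<\infty$.

Next let $n_{k+1}/2\le n\le n_{k+1}$. Then $b_k(n)=\log n_{k+1}+O(1+\log n_k)$. Moreover $b_j(n)\le\log n_k$ for $j<k$, $b_{k+1}(n)\le1$, and $b_j(n)\le n_{j-1}/n_j$ for $j\ge k+2$. By (\ref{scales}),
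\[
H(a^n)=F(n)=(\log n_{k+1})\,u_k+o(\log n_{k+1})
\]
uniformly in these $n$, of which there are at least $n_{k+1}/2$. By (\ref{easy}), $\Psi_\Gamma(u)\ge1$ for every value $u$ of the sequence $(u_k)$. Hence $\Psi_\Gamma=\Psi$.
\end{proof}

\noindent{\sc Remark.} These groups show the limits of Theorem B. Let $v\ne0$ lie in the relative boundary of $\CC$. There is a linear form which is non-negative on $\CC$, zero at $v$ and positive at $u_0$. By (\ref{syll}) it is proper along $H(\Gamma)$, so $N(tv,R)=0$ for large $t$. If instead $v\in\ri\CC$ and $\Psi<\infty$, then $\Psi\le t\Psi(v)+O(1)$ on $B(tv,R)$. Convergence of $\sum_\gamma e^{-\Psi(H(\gamma))}$ then gives $N(tv,R)=o(e^{t\Psi(v)})$.

\section{Products of hyperbolic planes}\label{planes}

We use the upper half-plane model, with base point $\sqrt{-1}$ in each factor.

\begin{proof}[Proof of Theorem C(a)]
Fix an interior point $v_0$ of $\CC$ with $\Psi(v_0)\ge1$, and put $h=\frac12\log2$. Let $u_1,u_2,\dots$ run through a dense subset of $\Omega_h$, taking each value infinitely often. The bound on $\Psi$ gives $e^{-u_{k,i}}<\frac12$ for all $k,i$. Below, $O_k(1)$ denotes a quantity bounded in terms of $k$ and $u_k$ only. Let $t_k$ be large integers, to be specified, and put $m_k=t_k^2$.

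For each index $j=(k,w)$ with $w\in\{0,1\}^{m_k}$, let $W_j$ be the geodesic in the $i$-th factor with Euclidean centre and radius
\[
x_j=4^{-k}\Big(1+\sum_{n=1}^{m_k}w_ne^{-nu_{k,i}}\Big),\qquad\rho_j=e^{-m_ku_{k,i}-t_kv_{0,i}}.
\]
Let $z_j$ be its top point. Let $s_j$ act on every factor as the reflection in $W_j$, and let $\Gamma$ be generated by all $s_j$.

Consider another index $j'=(k',w')$. If $k<k'$, then $\log|x_j-x_{j'}|=O_k(1)$. If $k=k'$ and $w,w'$ first differ in place $n$, then $\log|x_j-x_{j'}|=-nu_{k,i}+O_k(1)$, because $e^{-u_{k,i}}<\frac12$. So for large $t_k$ we have $|x_j-x_{j'}|\ge4\max(\rho_j,\rho_{j'})$. Now
\[
\cosh d(W_j,W_{j'})=\frac{|x_j-x_{j'}|^2-\rho_j^2-\rho_{j'}^2}{2\rho_j\rho_{j'}},\qquad
\cosh d(z_j,z_{j'})=\frac{|x_j-x_{j'}|^2+\rho_j^2+\rho_{j'}^2}{2\rho_j\rho_{j'}}.
\]
Both distances therefore equal $\log(|x_j-x_{j'}|^2/\rho_j\rho_{j'})+O(1)$. The distances from the base point to $W_j$ and to $z_j$ are $-\log\rho_j+O(1)$.

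Let $\gamma=s_{j_1}\cdots s_{j_l}$ with $j_\nu=(k_\nu,w^\nu)\ne j_{\nu+1}$. In each factor, the geodesic from $o_i$ to $\gamma o_i$ crosses $W_{j_1},s_{j_1}W_{j_2},\dots$ in this order. It is no longer than the broken path through $z_{j_1},s_{j_1}z_{j_2},\dots$. These two bounds give
\begin{equation}\label{words}
H(\gamma)=m_{k_1}u_{k_1}+\sum_{\nu<l}\Delta(j_\nu,j_{\nu+1})+m_{k_l}u_{k_l}+\sum_{\nu\le l}\big(2t_{k_\nu}v_0+O_{k_\nu}(1)\big).
\end{equation}
Here $\Delta(j,j')=m_ku_k+m_{k'}u_{k'}$ if $k\ne k'$, and $\Delta(j,j')=2(m_k-n)u_k$ if $k=k'$, with $n$ as above.

Take $t_k$ so large that the vectors $t_kv_0+O_k(1)$ arising in (\ref{words}) lie in $\CC$, and that $\sum_km_ke^{-t_k}\le\frac12$. Then $H(\Gamma)\subset\CC$. Put $\varphi(j)=2^{-m_k/2}$ and $P(j,j')=e^{-\Psi(\Delta(j,j'))-t_{k'}}$. Superadditivity gives
\[
e^{-\Psi(H(\gamma))}\le e^{-t_{k_1}}\varphi(j_1)\,P(j_1,j_2)\cdots P(j_{l-1},j_l)\,\varphi(j_l).
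\]
Exactly $2^{m_k-n}$ words first differ from $w$ in place $n$. Since $\Psi(u_k)>\frac12\log2$, it follows that
\[
\sum_{j'\ne j}P(j,j')\varphi(j')\le\Big(m_ke^{-t_k}+\sum_{k'\ne k}e^{-t_{k'}}\Big)\varphi(j)\le\tfrac12\varphi(j).
\]
Also $\sum_je^{-t_k}\varphi(j)^2=\sum_ke^{-t_k}\le\frac12$. So the words of length $l$ contribute at most $2^{-l}$ to $\sum_\gamma e^{-\Psi(H(\gamma))}$. This series converges, and in particular $\Gamma$ is discrete.

By (\ref{words}), the $2^{m_k}$ reflections of level $k$ satisfy $H(s_j)=2m_ku_k+2t_kv_0+O_k(1)$. We may assume that this last error is at most $t_k=o(m_k)$. Then (\ref{easy}) gives $\Psi_\Gamma(u)\ge\frac12\log2$ for every value $u$ of $(u_k)$. Lemma~\ref{criterion} shows $\Psi_\Gamma=\Psi$.

The words of even length form a subgroup of $\PSL^r$ with the same exponent of growth. Its projections are non-elementary. If it were not Zariski dense, then by Goursat's lemma two projections of a finite index subgroup would be conjugate by an isometry of $\HH^2$. Then $\CC$ would lie in a hyperplane $\{v_i=v_{i'}\}$, which is excluded.
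\end{proof}

Part (b) rests on the following rigidity statement. Write $H_1,H_2$ for the first two coordinates of $H$, and $\delta_1$ for the critical exponent of the action on the first factor.

\begin{thr}\label{rigid}
For all $\lambda>1$ and $\eta>0$ there is $\eps>0$ with the following property. If $\Gamma<\PSL^r$ acts properly on the first factor, and $|H_2(\gamma)-\lambda H_1(\gamma)|\le\eps H_1(\gamma)$ for all but finitely many $\gamma$, then $\delta_1\le\frac12+\eta$.
\end{thr}

We use Thurston's observation \cite{T} that maximally stretched geodesics do not cross. Canary and Kim \cite{CK} used the resulting laminations to compute boundary values of $\Psi_\Gamma$ for a fixed Anosov group. Here the estimate must be uniform in the group. We show that at most points of an orbit segment, either the future or the past has only boundedly many continuations.

Fix an integer $M\ge4$. Let $T\ge1$, and let $f:\HH^2\to\HH^2$ be $\lambda'$-Lipschitz with $\lambda\le\lambda'\le\lambda+1/T$. A unit tangent vector $v$, with geodesic $c_v$, is \emph{good} if
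\[
d\big(f(c_v(-T)),f(c_v(T))\big)\ge2\lambda'T-1/T.
\]
Move $v$ by $\PSL$ to the upward vector at $\sqrt{-1}$. An oriented geodesic which then runs from $a$ to $1/b$ has \emph{$v$-coordinates} $(a,b)$. Its reverse has $(-v)$-coordinates $(-b,-a)$. We say that $v$ \emph{branches} if, for each of the two signs, there is a good vector based within distance $1$ of $v$ whose geodesic has $v$-coordinates with
\[
|a|\le1/M,\qquad2/M\le\pm b\le1/2.
\]
The good vectors and the branching vectors form closed sets.

\begin{lem}\label{branch}
There is $T=T(\lambda,M)$ such that, for every such $f$, the vectors $v$ and $-v$ never both branch.
\end{lem}

\begin{proof}
If both branch, there are good vectors near $v$ whose geodesics have $v$-coordinates $(a,b)$ and $(a',b')$ with $|a|,|b'|\le1/M$ and $a',b\in[2/M,1/2]$. Any two geodesics with such coordinates cross, since $a,a',1/b,1/b'$ are distinct and in cyclic order.

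Suppose this happens for a sequence $T\to\infty$. Normalize by isometries and apply the Arzel\`a--Ascoli theorem. We obtain a $\lambda$-Lipschitz map which multiplies all distances along two crossing geodesics by exactly $\lambda$. Let $\alpha\in(0,\pi)$ be their angle and $\alpha'$ the angle of their images. After reversing one geodesic if necessary, $\alpha'\ge\alpha$.

The two points at distance $1$ beyond the crossing are at distance $2s$, where $\sinh s=\sinh1\cdot\sin(\alpha/2)$ and so $0<s<1$. Their images are at distance $2s'$, where
\[
\sinh s'=\sinh\lambda\cdot\sin(\alpha'/2)\ge\frac{\sinh\lambda}{\sinh1}\sinh s>\sinh(\lambda s).
\]
The last step holds because $\sinh(\lambda t)/\sinh t$ is strictly increasing. This contradicts the Lipschitz bound.
\end{proof}

Call a vector \emph{rigid} if it is good and does not branch. For a direction $\theta$ at the base point, let $v_\theta(t)$ be the tangent vector at time $t$ of the corresponding ray.

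\begin{lem}\label{arcs}
Let $t\ge\log M$, and let $I$ be an arc of directions of length at most $e^{-t}/2$. The $\theta\in I$ for which $v_\theta(t)$ is rigid lie in two arcs of length $4e^{-t}/M$.
\end{lem}

\begin{proof}
Let $\theta,\theta+\psi\in I$, with angles measured clockwise. The vectors $v_\theta(t)$ and $v_{\theta+\psi}(t)$ are based within distance $1$ of each other. The geodesic of the second has $v_\theta(t)$-coordinates
\[
a=-e^{-t}\tan(\psi/2),\qquad b=e^t\tan(\psi/2).
\]
Thus $|a|\le1/M$ and $e^t|\psi|/2\le|b|\le1/2$. Let $G$ be the set of $\theta\in I$ with $v_\theta(t)$ good. If $\theta\in G$ is more than $4e^{-t}/M$ away from both $\inf G$ and $\sup G$, then $v_\theta(t)$ branches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Choose $M$ with $\log72/\log M\le\eta/2$, then $T$ from Lemma~\ref{branch}, and then $\eps\le1/(2T)$ with $3T^2\eps\le\eta/2$.

The critical exponent of a Fuchsian group is the supremum of those of its finitely generated subgroups \cite{S}, and it is at most $\frac12$ for elementary groups. Using also Selberg's lemma, we may assume that $\Gamma$ is finitely generated and torsion-free, with non-elementary first projection. This projection is then faithful and geometrically finite.

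We use a theorem of Gu\'eritaud and Kassel \cite[Section 1.1 and Corollary 1.12]{GK}. Let $j,\rho$ be representations of a group in $\PSL$, with $j$ geometrically finite, such that no element is parabolic for $j$ and hyperbolic for $\rho$. Then the infimum of the Lipschitz constants of $(j,\rho)$-equivariant maps is finite. If it exceeds $1$, it equals the supremum of the ratios of translation lengths $l(\rho(\gamma))/l(j(\gamma))$ over hyperbolic $j(\gamma)$.

In our case translation lengths satisfy $l_2\le(\lambda+\eps)l_1$. So there is an equivariant $\lambda'$-Lipschitz map $f$ from the first factor to the second, with $\lambda'=\lambda+2\eps$. Being good and branching are $\Gamma$-invariant properties.

Let $L$ be a large integer for which $\mathcal A=\{\gamma:L\le H_1(\gamma)<L+1\}$ is non-empty. All terms $O(1)$ below are independent of $L$. For $\gamma\in\mathcal A$, let $v_\gamma(t)$ be the tangent vector of the geodesic $[o_1,\gamma o_1]$ at time $t$.

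\emph{Step 1: most times are good.} Define the defect of a segment $[x,y]$ as $\lambda'd(x,y)-d(f(x),f(y))\ge0$. It is at least the sum of the defects of any non-overlapping subsegments. The defect of $[o_1,\gamma o_1]$ is at most $3\eps L+O(1)$. So each progression $s+2T\ZZ$ contains at most $3T\eps L+O(1)$ times in $[0,L]$ at which $v_\gamma$ is not good. Integrating over $s\in[0,2T)$, the set of all such times has measure at most $6T^2\eps L+O(1)\le\eta L+O(1)$.

\emph{Step 2: almost half of the times are rigid.} We have $v_{\gamma^{-1}}(H_1(\gamma)-t)=-\gamma^{-1}v_\gamma(t)$. By Lemma~\ref{branch}, if $v_\gamma(t)$ is good, then $v_\gamma(t)$ or $v_{\gamma^{-1}}(H_1(\gamma)-t)$ is rigid. Choose $\gamma\in\mathcal A$ uniformly at random, and let $P(t)$ be the probability that $v_\gamma(t)$ is rigid. Since $\mathcal A=\mathcal A^{-1}$,
\[
\int_0^LP(t)\,dt\ge\tfrac12(1-\eta)L-O(1).
\]
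Put $S=\log M$. By averaging there is $t_0\in[S,2S)$ such that the times $t_k=t_0+kS$ satisfy
\[
S\sum_{k=0}^{n-1}P(t_k)\ge\tfrac12(1-\eta)L-O(1),
\]
where $n$ is the first index with $t_n>L$. Note that $n\le L/S$.

\emph{Step 3: the entropy bound.} Divide the circle of directions at $o_1$ into equal arcs of length between $e^{-t_0}/4$ and $e^{-t_0}/2$. Subdivide each arc repeatedly into $M$ equal parts. Let $I_k$ be the random arc of generation $k$ which contains the direction of $\gamma o_1$.

Given $I_k$, there are $M$ possibilities for $I_{k+1}$. By Lemma~\ref{arcs}, at most $36$ of them can occur when $v_\gamma(t_k)$ is rigid. Conditioning also on whether $v_\gamma(t_k)$ is rigid, we bound the conditional Shannon entropy by
\[
\operatorname{Ent}(I_{k+1}\mid I_k)\le\log2+\log36+(1-P(t_k))S.
\]
The points $\gamma o_1$ with a given $I_n$ lie in a set of bounded diameter, so $I_n$ determines $\gamma$ up to $O(1)$ choices. Summing over $k$ gives
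\[
\log\#\mathcal A\le\frac{\log72}{S}L+L-\tfrac12(1-\eta)L+O(1)\le\big(\tfrac12+\eta\big)L+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C(b)]
Reorder the factors so that $v_1=\min_iv_i$ and $\lambda=v_2/v_1>1$. Choose $0<\eta<c-\frac12$, and take $\eps$ from Theorem~\ref{rigid}. Let $\mathcal U$ be an open cone around $v$ on which $\|w\|/w_1$ is bounded and
\[
|w_2-\lambda w_1|<\eps w_1,\qquad\big(\tfrac12+\eta\big)w_1<c\min_iw_i.
\]
If $\ell_\Gamma\subset\mathcal U\cup\{0\}$, then $H(\gamma)\in\mathcal U$ for all but finitely many $\gamma$. So $\Gamma$ acts properly on the first factor, and Theorem~\ref{rigid} applies. For $w\in\ell_\Gamma$ we conclude that $\Psi_\Gamma(w)\le\delta_1w_1\le c\min_iw_i$.
\end{proof}

\end{document}
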